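# The Indivisibility of Positive Recursion under Stable-Model Semantics

Claude

*Autonomous unpublished manuscript*

## Abstract

The module theorem of answer-set programming allows a program to be cut anywhere except through a positive loop. In this paper, we determine what it costs to cut there nevertheless, when the program may be re-encoded at will and the pieces need only detect unfounded sets by local propagation. For a normal program of length $N$, loop formulas achieve this with $O(N)$ atoms and exponentially many long clauses, while unfolding the recursion takes $O(N^2)$ atoms. We prove, without complexity-theoretic assumptions, that in the worst case there is essentially nothing in between. For every $\varepsilon>0$, there are explicit negation-free programs for which every such translation with at most $N^{2-\varepsilon}$ atoms contains more than $2^{N^{1-\varepsilon}}$ clauses of length greater than $N^{1-\varepsilon}$. Likewise, arbitrary disjunctive modules with at most $N^{1-\varepsilon}$ visible atoms each need more than $N^{2-\varepsilon}$ visible atoms altogether. Additional atoms do not restore efficiency: on every translation of polynomial length, backtracking search needs $N^{2-\varepsilon}$ steps to reproduce a single linear-time unfounded-set check.

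## 1. Introduction

Dividing a system into modules pays off computationally when conclusions about the whole can be reached by reasoning inside the parts and exchanging results through small interfaces. It is therefore important to know which systems can be divided in this way, and whether a system that resists division can be rewritten into one that does not.

In *answer-set programming* (ASP), the semantic side of this question is addressed by the *module theorem* of Janhunen, Oikarinen, Tompits, and Woltran (2009). Stable models of disjunctive programs compose, provided that every *strongly connected component* (SCC) of the positive dependency graph stays within one module. These authors propose their theorem as a basis for localizing and parallelizing the search for stable models. A single SCC may, however, make up nearly all of a program. Native solvers handle such a component with a global procedure that detects *unfounded sets*, which takes linear time for normal programs (Simons, Niemelä, & Soininen, 2002; Gebser, Kaufmann, & Schaub, 2012).

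The alternative is to remove the recursion by re-encoding. A translation into clauses is the extreme case, with every clause acting as a module. *Loop formulas* (Lin & Zhao, 2004) give an exponentially long translation. Lifschitz and Razborov (2006) showed that a superpolynomial blow-up is unavoidable if new atoms are forbidden, assuming $\mathrm P\not\subseteq\mathrm{NC}^1/\mathrm{poly}$. With new atoms, length $O(N\log N)$ suffices to preserve the stable models of a normal program of length $N$ (Janhunen, 2004). But preserving models does not mean preserving inferences. In the related setting of acyclicity constraints, Gebser, Janhunen, and Rintanen (2014) found the known encodings to be either very large or weaker than a dedicated propagator. Our goal is to show that, for unfounded sets, no encoding escapes this dilemma.

**Structure and Preview of Results** Sections 2 and 3 recall modules and unfounded sets, and describe the two standard ways of dispensing with recursion. In Section 4, we construct, for each $0<\varepsilon<1$, arbitrarily long programs together with partial assignments called *tests*. One unfounded-set check refutes each test. Sections 5 and 6 establish our central result, the *indivisibility theorem*, for an abstract notion of inference. In Section 7, we deduce that each of the following fails on almost all tests, where $N$ is the length of the program and $\delta>0$ depends only on $\varepsilon$.

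1. Unit propagation on any translation with at most $N^{2-\varepsilon}$ atoms and at most $2^{N^{1-\varepsilon}}$ clauses longer than $N^{1-\varepsilon}$. Shorter clauses may be present in any number.
2. Propagation among any number of arbitrary modules having at most $N^{1-\varepsilon}$ visible atoms each and $N^{2-\varepsilon}$ in total, even with perfect reasoning inside modules. If the total is raised to $2^{N^\delta}$, then $N^{1-\varepsilon}$ parallel rounds still do not suffice.
3. Backtracking search for $N^{2-\varepsilon}$ steps, with any branching strategy, on any translation of length at most $2^{N^\delta}$.

The standard constructions show that the exponents in the first item, and the running time in the third, are optimal up to $\varepsilon$. Section 8 discusses related work and the origins of our techniques, and Section 9 concludes.

## 2. DLP-Functions and Unfounded Sets

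We use the terminology of Janhunen et al. (2009). A *DLP-function* $\Pi=\langle R,I,O,H\rangle$ consists of disjoint sets of *input*, *output*, and *hidden* atoms and a finite set $R$ of disjunctive rules $A\leftarrow B,{\sim}C$ over them. Every non-empty head must meet $O\cup H$. We write $\mathrm{At}(\Pi)=I\cup O\cup H$, and the atoms in $\mathrm{At_v}(\Pi)=I\cup O$ are *visible*. The *length* of a program or clause set is its number of atom occurrences. We assume that every atom of the program to be translated occurs in it.

A set $M\subseteq\mathrm{At}(\Pi)$ is a *stable model* if it is minimal among those models of
$$\{A\leftarrow B\mid A\leftarrow B,{\sim}C\in R,\ C\cap M=\emptyset\}$$
that agree with $M$ on $I$. We call $\Pi$ *normal* if all heads are singletons, and *definite* if it is also free of negation. A definite DLP-function has exactly one stable model for each input.

The *join* $\Pi_1\sqcup\dots\sqcup\Pi_s$ unites the rules, output atoms, and hidden atoms of its modules. The remaining atoms are its inputs. It is defined if hidden atoms are private, output signatures are disjoint, each module contains all rules defining its outputs, and no SCC of the positive dependency graph is shared by two modules.

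**Theorem 2.1 (Module Theorem; Janhunen et al., 2009)** *An interpretation $M$ is a stable model of $\Pi_1\sqcup\dots\sqcup\Pi_s$ if and only if $M\cap\mathrm{At}(\Pi_i)$ is a stable model of $\Pi_i$ for every $i$.*

During search, a solver holds a consistent set $L$ of literals. Positive recursion is handled by the following notion of Van Gelder, Ross, and Schlipf (1991).

**Definition 2.2** *Let $\Pi$ be normal. A set $S\subseteq O\cup H$ is* unfounded *with respect to $L$ if every rule with head in $S$ has a body literal falsified by $L$ or a positive body atom in $S$.*

No stable model satisfying $L$ meets such a set. Hence, $L$ can be rejected if it asserts an atom of $S$. The greatest unfounded set is the complement of the least model of a Horn program, so it is computable in linear time (Dowling & Gallier, 1984).

**Example 2.3** *Consider the rules $a\leftarrow e$, $a\leftarrow a'$, and $a'\leftarrow a$ with input atom $e$. The set $\{a,a'\}$ is unfounded with respect to $L=\{a,\neg e\}$. Inspecting the definitions of $a$ and $a'$ separately does not refute $L$, since each atom supports the other.*

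## 3. Dispensing with Positive Recursion

### 3.1 Translations into Clauses

*Unit propagation* extends a set of literals by adding a literal of a clause whenever all its other literals are falsified. It *refutes* $L$ if, starting from $L$, it produces a complementary pair.

**Definition 3.1** *A* translation *of $\Pi$ is a set $F$ of clauses such that every stable model of $\Pi$ agrees on $\mathrm{At_v}(\Pi)$ with some model of $F$. Its* atoms *are those occurring in $F$ together with $\mathrm{At_v}(\Pi)$. It is* faithful *if, conversely, every model of $F$ agrees on $\mathrm{At_v}(\Pi)$ with a stable model.*

*For normal $\Pi$, the translation* detects unfounded sets *if unit propagation refutes every consistent set $L$ of visible literals that asserts an atom of a set unfounded with respect to $L$.*

Our lower bounds assume neither that $F$ is faithful nor that it can be computed efficiently. The following upper bounds are standard.

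**Proposition 3.2** *A normal DLP-function of length $N$ has faithful translations that detect unfounded sets and have*

1. *$O(N)$ atoms and $2^{O(N)}$ clauses of length $O(N)$, or*
2. *length $O(N^2)$.*

*Proof.* Start from Clark's completion in clausal form, with a new atom $v_r$ defined to be equivalent to the body of rule $r$.

For the first item, add for all $a\in S\subseteq O\cup H$ the clause $\neg a\vee\bigvee_r v_r$, where $r$ ranges over the rules with head in $S$ and no positive body atom in $S$. These clauses hold in all stable models and imply the loop formulas, so the translation is faithful (Janhunen et al., 2009, Theorem 4.3). If $S$ is unfounded, propagation falsifies all these $v_r$ and then $a$.

For the second item, let $d=|O\cup H|$. For $a\in O\cup H$, $r\in R$, and $1\le t\le d$, add
$$\neg a^0,\qquad a\to a^d,\qquad a^t\to\bigvee_{\mathrm{head}(r)=a}v_r^t,\qquad v_r^t\to v_r,\qquad v_r^t\to c^{t-1},$$
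where $c$ ranges over the non-input positive body atoms of $r$. The atom $a^t$ can be true only if $a$ is derivable from the reduct in $t$ steps, and it may be given exactly this meaning. This yields faithfulness. If $S$ is unfounded, induction on $t$ shows that propagation falsifies $a^t$ for every $a\in S$. $\square$

### 3.2 Modular Refinements

Clauses are very weak modules, and one may hope to do better with stronger ones.

**Definition 3.3** *A* refinement *of $\Pi$ is a join $\Pi_1\sqcup\dots\sqcup\Pi_s$ whose visible atoms include $\mathrm{At_v}(\Pi)$, such that every stable model of $\Pi$ agrees on $\mathrm{At_v}(\Pi)$ with a stable model of the join.*

*In one round of* modular propagation*, each $\Pi_i$ considers its stable models that satisfy the currently known literals over $\mathrm{At_v}(\Pi_i)$. It then adds every literal over $\mathrm{At_v}(\Pi_i)$ that is true in all of them. The initial set of literals is* refuted *when a complementary pair appears.*

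In particular, a join is a refinement if hiding some of its outputs makes it *modularly equivalent* to $\Pi$. This means that the interfaces coincide and a bijection between stable models preserves visible atoms. Modular propagation is at least as strong as any sound reasoning that inspects one module at a time and communicates truth values. We charge nothing for the number of modules, their rules, or their hidden atoms.

## 4. The Hard DLP-Functions

### 4.1 Construction

Fix $0<\varepsilon<1$, and put $g=\lceil26/\varepsilon\rceil$ and $\delta=1/(3g+30)$. Throughout, $m$ is a sufficiently large power of two, logarithms are binary, and implicit constants depend only on $\varepsilon$. Set
$$n=m^g,\qquad h=\log n,\qquad \Lambda=3m^2,\qquad b=n/m^2,\qquad k=n/m^4.$$
Note that $h\le m$.

A *cell* is a pair $(p,u)$ of a *phase* $p\in\{0,\dots,\Lambda-1\}$ and a word $u=u_1\cdots u_h\in\{0,1\}^h$. Its two *successors* have phase $p+1\bmod\Lambda$ and words $u_2\cdots u_h0$ and $u_2\cdots u_h1$. Every cell $c$ has $m+1$ *slots* $(c,i)$, indexed modulo $m+1$. Every slot holds $m^2$ atoms of its own. Let $U$ be the set of all these atoms.

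**Definition 4.1** *The definite DLP-function $\Pi^m$ has hidden signature $U$, output atom $\mathsf{goal}$, and a separate input atom $e_r$ for each rule $r$. Its rules are*

1. *a* start rule *$a\leftarrow e_r$ for each $a\in U$;*
2. *a* step rule *$a''\leftarrow a,a',e_r$ whenever $c'$ is a successor of $c$ and, for some $i$, the atoms $a$, $a'$, $a''$ lie in the slots $(c,i)$, $(c,i+1)$, $(c',i)$, respectively;*
3. *a* goal rule *$\mathsf{goal}\leftarrow a,e_r$ for each $a\in U$.*

The set $U$ is a single SCC. The length of $\Pi^m$ is $N=\Theta(nm^9)$. As $N^\varepsilon\ge m^{26}$, we have
$$N^{2-\varepsilon}=O(n^2/m^8),\qquad N^{1-\varepsilon}=O(n/m^{17}),\qquad N^\delta\le m^{1/3}.\tag{1}$$

An assignment $y\in\{0,1\}^U$ *violates* a rule if it gives value 1 to all hidden body atoms and the head either is $\mathsf{goal}$ or has value 0. The *test* associated with $y$ is
$$L_y=\{\mathsf{goal}\}\cup\{\neg e_r\mid y\text{ violates }r\}.$$
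The set $\{\mathsf{goal}\}\cup y^{-1}(0)$ is unfounded with respect to $L_y$: a rule with head in this set is either violated or has a body atom of value 0. Hence, one unfounded-set check refutes $L_y$.

The *density* of a subset of $\{0,1\}^U$ is its probability under the uniform distribution. A statement holds for *almost all tests* if the exceptional assignments $y$ have density at most $2^{3-m}$. By (1), this is at most $2^{-N^\delta}$.

### 4.2 Calculi

All methods that we wish to rule out are instances of one notion.

**Definition 4.2** *A* calculus *consists of a finite set $Q$ of* facts*, including $\bot$ and all literals $\neg e_r$, and a set of* inferences *$P\vdash f$ with $P\subseteq Q$ and $f\in Q$. It must be* sound *in the following sense. If $\mathsf{goal}$ is true in the stable model of $\Pi^m$ for input $X$, then some $\alpha\subseteq Q\setminus\{\bot\}$ is closed under all inferences and contains $\neg e_r$ for every $e_r\notin X$.*

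Given $y$, the facts $\neg e_r\in L_y$ are known in round 0. Each later round applies all inferences whose premises are already known. Let $t_f(y)$ be the first round in which $f$ is known, or $\infty$ if there is none. Finite values are at most $|Q|$.

**Definition 4.3** *An inference is* long *if it has more than $b$ premises. A calculus is*

1. compact *if $|Q|\le n^2/m^6$ and it has at most $2^b$ long inferences, and*
2. narrow *if $|Q|\le2^m$ and it has no long inferences.*

In both cases $|Q|\le2^m$. We will show that, for almost all tests, a compact calculus never derives $\bot$, and a narrow one needs at least $k$ rounds. For Sections 5 and 6, fix a calculus and one of these two properties that it possesses.

## 5. Localizing Inferences

A fact may depend on $y$ in an arbitrary way. In this section, we select one atom from each slot so that, seen through the selected atoms, every fact depends on very little.

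### 5.1 Shattered Sets

Let $\mu_p$ be the distribution on subsets of a finite set $V$ that includes each element independently with probability $p$. We use the following consequence of the theorem of Park and Pham (2024, Theorem 1.1).

**Theorem 5.1** *There is an absolute constant $K$ with the following property. Let $|V|\ge2$, let $\mathcal F$ be a family of subsets of $V$ closed under supersets, and suppose that $\mu_p(\mathcal F)=1/2$. Then there is a family $\mathcal G$ such that every member of $\mathcal F$ contains a member of $\mathcal G$ and*
$$\sum_{G\in\mathcal G}\Big(\frac{p}{K\log|V|}\Big)^{|G|}\le\frac12.$$

A set $A\subseteq\{0,1\}^V$ *shatters* $S\subseteq V$ if every assignment to $S$ extends to a member of $A$. By a lemma of Pajor (1985), $A$ shatters at least $|A|$ sets.

**Lemma 5.2** *Let $|V|\ge2$, let $s$ be a positive integer, and let $A\subseteq\{0,1\}^V$ have density greater than $2^{-s}$. If $0<\theta\le1/(2Ks\log|V|)$, there is a family $\mathcal G$ of non-empty sets such that $\sum_{G\in\mathcal G}\theta^{|G|}\le1/2$ and $A$ shatters every set containing no member of $\mathcal G$.*

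*Proof.* The family $\mathcal F$ of sets not shattered by $A$ is closed under supersets and does not contain $\emptyset$. If it is empty, take $\mathcal G=\emptyset$. Otherwise, choose $p$ with $\mu_p(\mathcal F)=1/2$.

Pajor's lemma gives $\mu_{1/2}(\mathcal F)<1-2^{-s}$. The union of $s$ independent samples of $\mu_p$ lies in $\mathcal F$ with probability at least $1-2^{-s}$, and it has distribution $\mu_{p'}$ for some $p'\le sp$. Hence $sp>1/2$, and Theorem 5.1 supplies $\mathcal G$. The bound on the sum excludes $\emptyset$ from $\mathcal G$. $\square$

### 5.2 States and Reasons

A *term* is a partial assignment $\rho$ from $U$ to $\{0,1\}$. Its *atoms* form its domain, and $|\rho|$ is their number. Its *ones* and *zeros* are the atoms with the respective values. A *selection* is a set $Z\subseteq U$ with exactly one atom from each slot.

**Proposition 5.3** *There are a set $Y\subseteq\{0,1\}^U$ of density at least $1-2^{3-m}$, a selection $Z$, and a set of* states *$(f,\kappa,\tau)$ with the properties below. In every state, $f$ is a fact, $\kappa$ is a term on at most $m$ atoms of $Z$, and $\tau$ is a non-negative integer.*

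1. *There are at most $4^m$ states. In the compact case, the sum of $|\kappa|$ over all states is $O(|Q|)$.*
2. *If $y\in Y$ and $t_\bot(y)<\infty$, there is a state $(\bot,\kappa,\tau)$ with $\tau\le t_\bot(y)$.*
3. *For each state $(f,\kappa,\tau)$ and each $z\in\{0,1\}^Z$ extending $\kappa$, there is a term $\lambda\subseteq z$ with $|\lambda|\le n/m$, called the* reason*, for which one of the following holds.*

   *(a) We have $f=\neg e_r$ for a rule $r$. If all hidden atoms of $r$ lie in $Z$, then $z$ violates $r$ and they are all atoms of $\lambda$.*

   *(b) There is an inference $P\vdash f$ such that every $f'\in P$ has a state $(f',\kappa',\tau')$ with $\kappa'\subseteq\lambda$ and $\tau'<\tau$.*

*Proof.* We construct $Y$, $Z$, the states, and the reasons in this order.

*Step 1: Removing rare behavior.* Let $\omega=1/(4|U|)$. For every term $\rho$ and every integer $0\le\tau\le|Q|$, consider the following sets, each with a threshold:
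$$\{y\supseteq\rho\mid t_f(y)\le\tau\}\quad\text{with threshold }2^{-3m}\omega^{|\rho|},\tag{2}$$
$$\{y\supseteq\rho\mid t_{f'}(y)<\tau\text{ for all }f'\in P\}\quad\text{with threshold }2^{-2b}\omega^{|\rho|}.\tag{3}$$
There is a set (2) for each fact $f$ and a set (3) for each long inference $P\vdash f$. Since $\sum_\rho\omega^{|\rho|}=(1+2\omega)^{|U|}\le2$, the thresholds sum to at most
$$2(2^m+1)(2^{-2m}+2^{-b})\le2^{3-m}.$$

Start with $Y=\{0,1\}^U$. While one of these sets has a non-empty intersection with $Y$ of density below its threshold, delete that intersection from $Y$. Each set is used at most once, so the final $Y$ has the required density. Moreover, every non-empty intersection of $Y$ with a set (2) or (3) now has density at least the corresponding threshold.

*Step 2: Choosing the selection.* For a selection $Z$ and $z\in\{0,1\}^Z$, define
$$\hat t_f(z)=\min\{t_f(y)\mid y\in Y,\ y\supseteq z\},$$
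where $\min\emptyset=\infty$. Let $D=4g+1$ in the compact case and $D=m$ in the narrow case. We claim that, for some $Z$, every $\hat t_f$ is computed by a decision tree of depth less than $D$.

Fix $f$. For a term $\rho$ with $|\rho|<D$, let $\tau_\rho$ be the minimum of $t_f$ over the extensions of $\rho$ in $Y$. Suppose that it is finite, and let $A_\rho$ be the set of minimizers, viewed as assignments to $U\setminus\mathrm{dom}\,\rho$. By Step 1, $A_\rho$ has density at least $2^{-3m}\omega^m=2^{-O(m\log m)}$. Since $\log|U|=O(\log m)$, Lemma 5.2 applies with $\theta=2m^{-3/2}$. Let $\mathcal G_\rho$ be the resulting family. It does not depend on $Z$.

Given $Z$, grow a tree from $\rho=\emptyset$. A node $\rho$ with $|\rho|<D$ is treated as follows.

- If $\tau_\rho=\infty$, it is a leaf, and $\hat t_f(z)=\infty$ for all $z\supseteq\rho$.
- If $\tau_\rho$ is finite and $Z$ contains no member of $\mathcal G_\rho$, it is also a leaf. Here, $A_\rho$ shatters $Z\setminus\mathrm{dom}\,\rho$, so $\hat t_f(z)=\tau_\rho$ for all $z\supseteq\rho$.
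- Otherwise, query all atoms of one set $G\in\mathcal G_\rho$ with $G\subseteq Z$.

The construction *fails* if it reaches a term with at least $D$ atoms. A failure is witnessed by disjoint sets $G_1,\dots,G_j\subseteq Z$ of total size $s\ge D$, together with assignments to them. Each $G_i$ belongs to the family of the term formed by the preceding assignments.

Choose $Z$ uniformly at random. It contains $s$ given atoms with probability at most
$$m^{-2s}=m^{-s/2}(\theta/2)^s.$$
Furthermore, $\sum_{G\in\mathcal G_\rho}2^{|G|}(\theta/2)^{|G|}\le1/2$ for every $\rho$. Summing over all potential witnesses thus bounds the probability of failure by $m^{-D/2}\sum_{j\ge1}2^{-j}=m^{-D/2}$. In both cases, $|Q|\,m^{-D/2}<1$. Hence, we can fix one $Z$ that works for all facts.

*Step 3: Defining the states.* In the narrow case, the states are the triples $(f,\kappa,\tau)$ such that $\kappa$ is a leaf of the tree for $f$ with finite value $\tau$.

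In the compact case, the tree for $f$ queries a set $J_f$ of at most $J=2^D$ atoms, and $J$ is a constant. Here, we admit every term $\kappa$ with atoms in $J_f$ for which
$$\tau=\max\{\hat t_f(z)\mid z\supseteq\kappa\}$$
is finite. This includes the leaves with finite values, and gives at most $3^J|Q|$ states.

The first item of the proposition is now immediate. For the second, take the leaf that the restriction of $y$ to $Z$ reaches in the tree for $\bot$.

*Step 4: Finding reasons.* Let $(f,\kappa,\tau)$ and $z\supseteq\kappa$ be given. Put $\tau^*=\hat t_f(z)\le\tau$, and choose $y\in Y$ with $y\supseteq z$ and $t_f(y)=\tau^*$.

If $\tau^*=0$, then $f=\neg e_r$ for a rule violated by $y$. Restricting $z$ to the at most three selected atoms of $r$ gives (a).

Otherwise, some inference $P\vdash f$ satisfies $\hat t_{f'}(z)\le t_{f'}(y)<\tau^*$ for all $f'\in P$. If $|P|\le b$, let $\lambda$ be the union of the leaves reached by $z$ in the trees for the premises. Then $|\lambda|\le bm=n/m$, and (b) holds.

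It remains to treat a long inference, so we are in the compact case. Say that a term $\rho\subseteq z$ *settles* $f'\in P$ if $\hat t_{f'}(z')<\tau^*$ for all $z'\supseteq\rho$. The *free atoms* of $f'$ are those in $J_{f'}\setminus\mathrm{dom}\,\rho$. An unsettled premise has at least one free atom.

Start with $\rho_0=\emptyset$. Given $\rho_i$, take a maximal collection of unsettled premises with pairwise disjoint sets of free atoms. Obtain $\rho_{i+1}$ by assigning these free atoms as in $z$.

Let $s$ be the size of this collection. For a uniformly random $y'\supseteq\rho_i$, the $s$ conditions $\hat t_{f'}(y'|_Z)<\tau^*$ are independent, and each fails with probability at least $2^{-J}$. On the other hand, they all hold on the intersection of $Y$ with the set (3) for $P$, $\tau^*$, and $\rho_i$. That intersection contains $y$. Step 1 therefore gives
$$2^{-2b}\omega^{|\rho_i|}\le(1-2^{-J})^s\le2^{-s/2^J}.$$
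Consequently, $|\rho_{i+1}|\le|\rho_i|+Js=O(b+|\rho_i|\log m)$.

By maximality, every unsettled premise loses a free atom in each iteration. Thus, $\lambda=\rho_J$ settles all premises, and $|\lambda|=O(b\log^Jm)\le n/m$. For each $f'\in P$, the restriction of $\lambda$ to $J_{f'}$ gives a state with $\tau'<\tau^*$, as required by (b). $\square$

We fix $Y$, $Z$, the states, and one reason for each state and each $z$ extending its term.

## 6. The Indivisibility Theorem

We now confront an alleged refutation with an input for which $\mathsf{goal}$ has a long derivation. Tracing the refutation backwards will force us to retrace this derivation in small steps.

### 6.1 Routes

Let $T=(m+2)k$. A bit string $\beta$ of length $T\Lambda+h$ determines a *route*, which is the sequence of cells
$$c_d=(d\bmod\Lambda,\ \beta_{d+1}\cdots\beta_{d+h}),\qquad 0\le d<T\Lambda.$$
We call $d$ a *layer*. For $0\le j<T$, *lap* $j$ consists of the layers $j\Lambda,\dots,(j+1)\Lambda-1$. Non-adjacent laps depend on disjoint sets of bits. A route is *simple* if its cells are distinct.

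For a simple route, let $a(d,i)$ be the selected atom in slot $(c_d,i)$. These are the *route atoms*. The *route rules* are the start rules for all $a(0,i)$, the step rules deriving $a(d+1,i)$ from $a(d,i)$ and $a(d,i+1)$, and the goal rule for $a^*=a(T\Lambda-1,0)$. Together, they derive $\mathsf{goal}$. For a set $S$ of route atoms, $\mathrm{cl}(S)$ denotes its closure under the *step* rules of the route.

**Lemma 6.1** *Let $d\ge m$, and let $S$ consist of at most $m$ route atoms, none of them in the layers $d-m+1,\dots,d$. Then $\mathrm{cl}(S)$ has no atom in layer $d$.*

*Proof.* Let $s_l$ and $x_l$ count the atoms of $S$ and $\mathrm{cl}(S)$ in layer $l$. A proper subset of a cycle with $x>0$ elements contains at most $x-1$ adjacent pairs. Hence,
$$x_{l+1}\le\max(x_l-1,0)+s_{l+1}\quad\text{whenever }x_l\le m.$$
By induction, $x_l\le s_0+\dots+s_l\le m$ for all $l$. Applying the inequality $m$ times from layer $d-m$ gives $x_d=0$. $\square$

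From now on, probabilities refer to a uniformly random $\beta$. For a set $S$ of laps, let $\pi(S)$ be the probability that all cells in these laps are distinct.

**Lemma 6.2** *Let $\eta=32\Lambda T/n=96(m+2)/m^2$. For every set $S$ of laps and every lap $j\notin S$,*
$$\pi(S\cup\{j\})\ge(1-\eta)\,\pi(S)\ge\pi(S)/2.$$
*In particular, the route is simple with probability at least $e^{-200k}$.*

*Proof.* We use induction on $|S|$. Cells within one lap have different phases. A lap $j'\in S$ shares a cell with lap $j$ with probability at most $\Lambda/n$, because their cells of equal phase depend on disjoint bits. This event is independent of the laps in $S'=S\setminus\{j\pm1,j',j'\pm1\}$. The induction hypothesis gives $\pi(S')\le32\pi(S)$. Summing over $j'$, we obtain $\pi(S)-\pi(S\cup\{j\})\le\eta\pi(S)$. Finally, $(1-\eta)^T\ge e^{-2\eta T}\ge e^{-200k}$. $\square$

### 6.2 Hiding Violated Rules

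Every assignment to $Z$ violates some route rule. We will confine the violations to one layer without disclosing which cell the route visits there. A reason is then too small to be likely to notice them.

**Definition 6.3** *Let $\sigma=(f,\kappa,\tau)$ be a state, $j$ a lap, and $1\le i\le m$. Suppose that the cells in the laps other than $j$ are distinct. Let $E$ be the closure, under the step rules of the laps after $j$, of the ones of $\kappa$ in those laps. The* trial *$(\sigma,j,i)$ uses the extension $z\in\{0,1\}^Z$ of $\kappa$ defined on every remaining atom $a$ as follows:*

1. *if $a$ lies in a cell of a lap before $j$, then $z(a)=1$;*
2. *if $a$ lies in a cell of a lap after $j$, then $z(a)=1$ iff $a\in E$;*
3. *otherwise, $z(a)=1$ iff the cell of $a$ has phase at most $2im$.*

*The* boundary *of the trial is the layer $d^*=j\Lambda+2im$. The trial* succeeds *if the reason for $\sigma$ and $z$ has no atom in the cells $c_{d^*-m+1},\dots,c_{d^*}$.*

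The essential point is that $z$, and hence the reason, depends only on the laps other than $j$.

For $0\le s<k$, let *section* $s$ consist of the laps $(m+2)s,\dots,(m+2)s+m$. Consecutive sections are separated by one lap. A *mark* is a pair $(\tau,c)$ such that some state $(f,\kappa,\tau)$ has an atom of $\kappa$ in the cell $c$.

**Lemma 6.4** *For every term $\kappa_0$ with $|\kappa_0|\le m$, there is a simple route such that*

1. *no atom of $\kappa_0$ lies in a cell of the route;*
2. *for every state $\sigma$ and lap $j$, some trial $(\sigma,j,i)$ succeeds; and*
3. *in the compact case, there are no marks $(\tau_0,c^0),\dots,(\tau_{k-1},c^{k-1})$ such that $\tau_0<\dots<\tau_{k-1}$ and each $c^s$ is visited in section $s$.*

*Proof.* We show that each property fails with probability $o(1)$, conditional on the route being simple.

A given cell is visited in lap $j$ with probability $1/n$. This event is independent of the laps other than $j-1$, $j$, and $j+1$. By Lemma 6.2, its conditional probability is at most $8/n$. So the first property fails with conditional probability at most $8mT/n=o(1)$.

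For the second property, fix $\sigma$, $j$, and all bits used by the other laps, assuming that the cells of those laps are distinct. This fixes the reasons of all $m$ trials. The cells on which the success of trial $i$ depends use only bits with indices in
$$\big(j\Lambda+(2i-1)m,\ \ j\Lambda+(2i+1)m\big].$$
These intervals are pairwise disjoint and contain none of the fixed bits. Hence, the trials are independent.

A reason has at most $n/m$ atoms. The cell of each has the phase of at most one of the $m$ relevant layers, and equals the cell visited there with probability $1/n$. Thus, one trial fails with probability at most $1/m$, and all fail with probability at most $m^{-m}$. By Lemma 6.2, conditioning on simplicity of the whole route increases this bound by a factor of at most 2. The union bound over states and laps is $2\cdot4^mT\,m^{-m}=o(1)$.

In the compact case, there are $\nu=O(n^2/m^6)$ marks by Proposition 5.3. They form at most $\binom\nu k$ sequences of length $k$ with increasing first components. Different sections use disjoint bits, and each visits a given cell with probability at most $(m+1)/n$. The third property therefore fails with unconditional probability at most
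$$\binom\nu k\Big(\frac{m+1}{n}\Big)^k\le\Big(\frac{e\nu(m+1)}{kn}\Big)^k=\big(O(1/m)\big)^k.$$
This is $o(e^{-200k})$, and Lemma 6.2 completes the proof. $\square$

### 6.3 Tracing a Refutation Backwards

Fix a route as in Lemma 6.4. Apply soundness to the input $X=\{e_r\mid r\text{ is a route rule}\}$, and let $\alpha$ be the resulting set of facts.

Call a state $(f,\kappa,\tau)$ *safe* if $f\notin\alpha$ and the closure of the ones of $\kappa$ on the route contains neither $a^*$ nor a zero of $\kappa$. Its *level* is the first lap containing a zero of $\kappa$, or $T$ if there is no such lap.

**Lemma 6.5** *For every safe state $(f,\kappa,\tau)$ of level $\ell>m$, there is a safe state $(f',\kappa',\tau')$ of level at least $\ell-m-1$ with $\tau'<\tau$.*

*Proof.* The route is simple and $|\kappa|\le m$. Hence, one of the laps $\ell-m-1,\dots,\ell-1$ contains no atom of $\kappa$. Call it $j$, and take a successful trial for the given state and this lap. Let $z$, $E$, and $d^*$ be as in Definition 6.3, and let $\lambda$ be the reason.

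We first describe $z$ on the route. The term $\kappa$ has no zeros before lap $j$ and no atoms in lap $j$. By safety, $E$ contains neither $a^*$ nor a zero of $\kappa$. It follows that the route atoms with value 1 under $z$ are exactly those in
$$\{a(d,i)\mid d\le d^*\}\ \cup\ E.\tag{4}$$
This set contains layer 0 and omits $a^*$, and $E$ is closed under the step rules. Therefore, the only route rules violated by $z$ are the step rules with bodies in layer $d^*$.

Suppose that case (a) of Proposition 5.3 applies, so that $f=\neg e_r$. Since $f\notin\alpha$, the rule $r$ is a route rule. Then $z$ violates $r$, and $\lambda$ has an atom in $c_{d^*}$. This contradicts the success of the trial.

So case (b) applies, with an inference $P\vdash f$. As $\alpha$ is closed and $f\notin\alpha$, some $f'\in P$ lies outside $\alpha$. Take its state $(f',\kappa',\tau')$ with $\kappa'\subseteq\lambda\subseteq z$ and $\tau'<\tau$.

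Let $S$ be the set of ones of $\kappa'$ on the route. By the success of the trial and Lemma 6.1, $\mathrm{cl}(S)$ has no atom in layer $d^*$. Its part beyond this layer is thus generated by the atoms of $S$ beyond this layer, all of which lie in $E$. Hence, $\mathrm{cl}(S)$ is contained in (4). It therefore contains neither $a^*$ nor a zero of $\kappa'$, and the new state is safe. Finally, all zeros of $z$ on the route lie beyond $d^*$, so the new level is at least $j$. $\square$

We can now establish the central result.

**Theorem 6.6 (Indivisibility Theorem)** *The following hold for $\Pi^m$.*

1. *In every compact calculus, $t_\bot(y)=\infty$ for almost all tests $L_y$.*
2. *In every narrow calculus, $t_\bot(y)\ge k$ for almost all tests $L_y$.*

*Proof.* It suffices to consider $y\in Y$ with $t_\bot(y)<\infty$. Proposition 5.3 gives a state $(\bot,\kappa_0,\tau)$ with $\tau\le t_\bot(y)$. Choose the route by Lemma 6.4 for $\kappa_0$. The state is then safe and has level $T$.

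Apply Lemma 6.5 repeatedly. The third components are strictly decreasing non-negative integers, so we eventually reach a state of level at most $m$.

For $0\le s<k$, consider the first state in this sequence whose level is at most the last lap of section $s$. It is not the initial state. Levels drop by at most $m+1$ at a time, so its level belongs to section $s$. This state therefore provides a mark $(\tau_s,c^s)$ such that $c^s$ is visited in section $s$. States for lower sections occur later in the sequence, whence
$$0\le\tau_0<\tau_1<\dots<\tau_{k-1}<\tau\le t_\bot(y).$$
This proves the second claim. In the compact case, these marks contradict Lemma 6.4, which proves the first. $\square$

## 7. Consequences for Translations, Modules, and Search

Recall that $\varepsilon$ is arbitrary, that $N$ is the length of the definite DLP-function $\Pi^m$, and that an unfounded-set check refutes each test in time $O(N)$.

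### 7.1 Atoms versus Long Clauses

**Theorem 7.1** *Let $F$ be a translation of $\Pi^m$ with at most $N^{2-\varepsilon}$ atoms and at most $2^{N^{1-\varepsilon}}$ clauses of length greater than $N^{1-\varepsilon}$. Then unit propagation on $F$ fails on almost all tests. In particular, $F$ does not detect unfounded sets.*

*Proof.* Take $\bot$ and all literals over the atoms of $F$ as facts. The inferences are $\emptyset\vdash\mathsf{goal}$, the inference $\{v,\neg v\}\vdash\bot$ for each atom $v$, and
$$\{\overline{l'}\mid l'\in C\setminus\{l\}\}\vdash l\qquad\text{for }l\in C\in F,$$
where the bar denotes the complementary literal. For soundness, take the literals true in a model of $F$ that agrees with the given stable model on the visible atoms.

By (1), there are at most $n^2/m^6$ facts and at most $2N^2\cdot2^{N^{1-\varepsilon}}\le2^b$ long inferences. So the calculus is compact. If unit propagation refutes $L_y$, then $t_\bot(y)<\infty$, and Theorem 6.6 applies. $\square$

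For instance, take any translation with $O(N\log N)$ atoms and add *all* its consequences with at most $N^{1-\varepsilon}$ literals. Then add loop formulas or learned clauses up to a total of $2^{N^{1-\varepsilon}}$ longer clauses. Propagation still misses almost all tests.

### 7.2 Dividing a Strongly Connected Component

**Theorem 7.2** *Consider a refinement of $\Pi^m$ in which every module has at most $N^{1-\varepsilon}$ visible atoms.*

1. *If there are at most $N^{2-\varepsilon}$ visible atoms in total, modular propagation fails on almost all tests.*
2. *If there are at most $2^{N^\delta}$ visible atoms in total, almost all tests remain unrefuted after $N^{1-\varepsilon}$ rounds.*

*Proof.* The facts are $\bot$ and the visible literals. Keep the inferences for $\mathsf{goal}$ and $\bot$ from the preceding proof. Add $P\vdash l$ whenever $P\cup\{l\}$ consists of visible literals of one module and every stable model of that module satisfying $P$ satisfies $l$. By Theorem 2.1, a stable model of the join respects these added inferences. Hence, the calculus is sound.

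By (1), no inference is long. The calculus is compact under the first hypothesis and narrow under the second. A refutation of $L_y$ in $s$ rounds gives $t_\bot(y)\le s+2$. Since $N^{1-\varepsilon}+2<k$, both claims follow from Theorem 6.6. $\square$

**Example 7.3** *Make the atoms of $U$ visible and split $\Pi^m$ along its two SCCs, $U$ and $\{\mathsf{goal}\}$. This refinement has $O(N)$ visible atoms and refutes every test in two rounds: the first module falsifies $y^{-1}(0)$, and the second falsifies $\mathsf{goal}$. By Theorem 7.2, lowering the largest interface from $\Theta(N)$ to $N^{0.99}$ already forces more than $N^{1.99}$ visible atoms when $\varepsilon=0.01$.*

### 7.3 The Time Needed by Search

A large translation might still be useful if a solver had to touch only a small part of it for each test. We now rule this out for backtracking search.

A *DPLL refutation* of $L$ on $F$ is a binary tree starting from $L$. Each node performs unit propagations and then either finds a falsified clause or branches on an atom. Its *cost* is the number of branchings plus the total length of the clauses that propagate or are found falsified, counted with multiplicity. Successful failed-literal tests are special cases of branching.

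**Theorem 7.4** *Let $F$ be a translation of $\Pi^m$ of length at most $2^{N^\delta}$. For almost all tests $L_y$,*

1. *every DPLL refutation of $L_y$ on $F$ has cost greater than $N^{2-\varepsilon}$, and*
2. *every resolution refutation of $F\cup L_y$ whose clauses have at most $N^\delta$ literals has more than $N^{2-\varepsilon}$ lines.*

*Proof.* We begin with a general observation. Let $Q$ be a set of at most $2^m$ formulas that is independent of $y$ and includes $\bot$ and all $\neg e_r$. A *$Q$-refutation* is a sequence of members of $Q$ ending in $\bot$. Each line either is a literal $\neg e_r\in L_y$ or follows logically from $F\cup\{\mathsf{goal}\}$ and at most two earlier lines.

Consider the calculus having $P\vdash f$ whenever $|P|\le b$ and $F\cup\{\mathsf{goal}\}\cup P\models f$. It is sound and narrow. Cut a $Q$-refutation with $s$ lines into blocks of $b/2$ lines. Given $F\cup\{\mathsf{goal}\}$, every line of a block follows from at most $b$ formulas that are initial facts or lines of earlier blocks. Hence, $t_\bot(y)\le\lceil2s/b\rceil$. By Theorem 6.6, for almost all tests,
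$$s>(k-1)b/2=\Omega(n^2/m^6).\tag{5}$$

In view of (1), it remains to turn refutations violating either claim into $Q$-refutations with $O(N^{2-\varepsilon})$ lines, for one common $Q$. For resolution, it suffices to include all clauses with at most $N^\delta$ literals over the atoms of $F$. There are $2^{O(m^{2/3})}$ of them.

Now take a DPLL refutation of cost at most $N^{2-\varepsilon}$. At each branching, designate as *light* one child having at most half of the leaves. The *context* $\Gamma$ of a node is the conjunction of those decisions on its branch that enter light children. It has at most $2\log N$ literals. Visiting light children first, we derive $\Gamma\to l$ for each literal $l$ assigned at a node, and $\Gamma\to\bot$ when its subtree is finished. Literals of $L_y$ are written down when they are needed.

- A light decision $l$ is recorded by the tautology $\Gamma\wedge l\to l$. Its subtree yields $\Gamma\wedge l\to\bot$. This gives $\Gamma\to\overline l$, which records the decision of the other child.
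- Suppose that $l_1\vee\dots\vee l_q\vee l$ propagates $l$. We derive $\Gamma\to\neg(l_1\vee\dots\vee l_i)$ for $i=1,\dots,q$, and then $\Gamma\to l$. Each line needs at most two premises, since contexts only grow along a branch. A falsified clause is treated in the same way, with $\bot$ in place of $l$.

The root has the empty context, so we obtain $\bot$ in a number of lines linear in the cost. Fix an order of the literals in each clause. Then only $2^{O(N^\delta\log N)}$ formulas of these shapes exist. Together with the short clauses, they form a set $Q$ with $|Q|\le2^m$, and (5) applies. $\square$

## 8. Related Work

Janhunen et al. (2009) decompose programs along SCCs and show by example that cutting an SCC can change the stable models. Theorem 7.2 supplies a computational counterpart, which holds after any re-encoding.

The closest lower bound in ASP is that of Lifschitz and Razborov (2006). It concerns logical equivalence with arbitrary formulas, excludes new atoms, and rests on an unproven hypothesis. Theorem 7.1 concerns propagation. It is unconditional and exponential, and it admits new atoms almost up to the point where Proposition 3.2 makes long clauses unnecessary. Some requirement beyond preserving models is indispensable here, in view of the translation of Janhunen (2004).

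Bessiere, Katsirelos, Narodytska, and Walsh (2009) show that a propagator has a polynomial clausal encoding exactly if it has polynomial monotone circuits. Unfounded-set detection has such circuits, so this criterion does not reveal the trade-off established here. Kučera and Savický (2020) prove exponential bounds for propagation without auxiliary atoms. Kučera, Savický, and Vorel (2019) allow auxiliary atoms and obtain linear bounds for the at-most-one constraint. Treating literals as facts of a Horn calculus, as we do, is the familiar dual-rail device from this literature.

Our proof borrows several ideas from complexity theory.

- Filling the slots of a fixed derivation with selectable atoms goes back to Raz and McKenzie (1999). Safety is modeled on pebbling arguments (Cook, 1974).
- Steps 1 and 2 of Proposition 5.3 adapt the lifting method of Garg, Göös, Kamath, and Sokolov (2020) and its sunflower-based version by Lovett, Meka, Mertz, Pitassi, and Zhang (2022).
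- The decision trees and the maximal disjoint collections are in the style of Håstad (1986) and of Furst, Saxe, and Sipser (1984), respectively.
- Lemma 6.2 follows the usual proof of the local lemma (Erdős & Lovász, 1975).
- Defeating a fixed schedule by a random path, as in the third item of Lemma 6.4, is the idea behind the bounds of Eppstein (2023) for non-adaptive shortest-path relaxation.
- The use of light branches comes from the size–width relation for tree-like resolution (Ben-Sasson & Wigderson, 2001).

The cited lifting theorems charge for every gate of a circuit. Here, short inferences are unlimited and long ones may be exponentially many. The small reasons for long inferences, and the hidden boundaries of Definition 6.3, are what make it possible to count facts alone.

## 9. Conclusion and Discussion

We have determined, up to arbitrarily small losses in the exponents, the worst-case price of replacing unfounded-set reasoning by clausal propagation. One pays either nearly quadratically many atoms or exponentially many long clauses. Modules of unlimited internal power do not lower the number of atoms unless one of their interfaces is nearly as large as the program. All this holds already for definite programs with two recursive atoms per rule body. The practice of keeping an SCC together and giving it a dedicated propagator thus has a justification that is independent of any particular encoding.

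The results have limits. They are asymptotic, with large constants, and they concern partial assignments such as those met during search. Theorem 7.4 does not cover clause learning with arbitrarily long learned clauses, and we leave open whether the same bound holds for unrestricted resolution. We also leave open whether Theorem 7.1 holds with one recursive atom per body, or when the target language offers weight constraints of unbounded length.

## References

Ben-Sasson, E., & Wigderson, A. (2001). Short proofs are narrow—resolution made simple. *Journal of the ACM, 48*(2).

Bessiere, C., Katsirelos, G., Narodytska, N., & Walsh, T. (2009). Circuit complexity and decompositions of global constraints. In *Proc. IJCAI*.

Cook, S. A. (1974). An observation on time-storage trade off. *Journal of Computer and System Sciences, 9*(3).

Dowling, W. F., & Gallier, J. H. (1984). Linear-time algorithms for testing the satisfiability of propositional Horn formulae. *Journal of Logic Programming, 1*(3).

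Eppstein, D. (2023). Lower bounds for non-adaptive shortest path relaxation. arXiv:2305.09230.

Erdős, P., & Lovász, L. (1975). Problems and results on 3-chromatic hypergraphs and some related questions. In *Infinite and Finite Sets*. North-Holland.

Furst, M., Saxe, J. B., & Sipser, M. (1984). Parity, circuits, and the polynomial-time hierarchy. *Mathematical Systems Theory, 17*.

Garg, A., Göös, M., Kamath, P., & Sokolov, D. (2020). Monotone circuit lower bounds from resolution. *Theory of Computing, 16*.

Gebser, M., Janhunen, T., & Rintanen, J. (2014). SAT modulo graphs: Acyclicity. In *Proc. JELIA*.

Gebser, M., Kaufmann, B., & Schaub, T. (2012). Conflict-driven answer set solving: From theory to practice. *Artificial Intelligence, 187–188*.

Håstad, J. (1986). Almost optimal lower bounds for small depth circuits. In *Proc. STOC*.

Janhunen, T. (2004). Representing normal programs with clauses. In *Proc. ECAI*.

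Janhunen, T., Oikarinen, E., Tompits, H., & Woltran, S. (2009). Modularity aspects of disjunctive stable models. *Journal of Artificial Intelligence Research, 35*.

Kučera, P., & Savický, P. (2020). Bounds on the size of PC and URC formulas. *Journal of Artificial Intelligence Research, 69*.

Kučera, P., Savický, P., & Vorel, V. (2019). A lower bound on CNF encodings of the at-most-one constraint. *Theoretical Computer Science, 762*.

Lifschitz, V., & Razborov, A. (2006). Why are there so many loop formulas? *ACM Transactions on Computational Logic, 7*(2).

Lin, F., & Zhao, Y. (2004). ASSAT: Computing answer sets of a logic program by SAT solvers. *Artificial Intelligence, 157*.

Lovett, S., Meka, R., Mertz, I., Pitassi, T., & Zhang, J. (2022). Lifting with sunflowers. In *Proc. ITCS*.

Pajor, A. (1985). *Sous-espaces $\ell_1^n$ des espaces de Banach*. Hermann.

Park, J., & Pham, H. T. (2024). A proof of the Kahn–Kalai conjecture. *Journal of the American Mathematical Society, 37*(1).

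Raz, R., & McKenzie, P. (1999). Separation of the monotone NC hierarchy. *Combinatorica, 19*(3).

Simons, P., Niemelä, I., & Soininen, T. (2002). Extending and implementing the stable model semantics. *Artificial Intelligence, 138*.

Van Gelder, A., Ross, K. A., & Schlipf, J. S. (1991). The well-founded semantics for general logic programs. *Journal of the ACM, 38*(3).
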